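\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\N}{\operatorname{N}}

\title{A short proof of the exact generalized Tur\'an number\\ for \(C_6\) in \(C_8\)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The generalized Tur\'an number \(\ex(n,F,H)\) is the largest number of copies of \(F\) that an \(H\)-free graph on \(n\) vertices can contain. Chen and Deng proved that, for large \(n\),
\[
  \ex(n,C_6,C_8)=6\binom{n-3}{3}+12(n-5),
\]
and that only \(K_3\vee(K_2\cup I_{n-5})\) attains this value. We give a short proof of both statements, using no outside result except the Bondy--Simonovits theorem. A direct count shows that a \(C_8\)-free graph either contains a spanning \(K_{3,n-3}\) or has a vertex in at most \((2+o(1))n^2\) copies of \(C_6\). The theorem follows by deleting such vertices one at a time.
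\end{abstract}

\noindent\textbf{Keywords.} generalized Tur\'an number; even cycle; common neighborhood; progressive induction.

\noindent\textbf{2020 Mathematics Subject Classification.} 05C35, 05C38.

\section{Introduction}

The Tur\'an problem asks how many edges an \(n\)-vertex graph can have if it is \(H\)-free, that is, has no subgraph isomorphic to \(H\). When \(H\) is the even cycle \(C_{2k}\), Bondy and Simonovits~\cite{BS} gave the upper bound \(O_k(n^{1+1/k})\). Counting copies of a graph \(F\) in place of edges leads to the generalized problem, studied systematically by Alon and Shikhelman~\cite{AS} and surveyed in~\cite{GP}. We write \(\N(F,G)\) for the number of subgraphs of \(G\) isomorphic to \(F\), and \(\ex(n,F,H)\) for the maximum of \(\N(F,G)\) over \(H\)-free graphs \(G\) on \(n\) vertices.

For distinct \(k,\ell\ge2\), the function \(\ex(n,C_{2\ell},C_{2k})\) has order \(n^\ell\), by independent work of Gishboliner and Shapira~\cite{GS} and of Gerbner, Gy\H{o}ri, Methuku and Vizer~\cite{GGMV}. The latter authors also showed that the maximum number of copies of \(C_6\) in a bipartite \(C_8\)-free graph is \(n^3+O(n^{5/2})\). Gy\H{o}ri, He, Lv, Salia, Tompkins, Varga and Zhu~\cite{GHL} sharpened this to the exact value \(6\binom{n-3}{3}\).

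Chen and Deng~\cite{CD} solved the problem for arbitrary \(C_8\)-free graphs. With \(\vee\) denoting the join and \(I_t\) an independent set of \(t\) vertices, put
\[
  H_n:=K_3\vee(K_2\cup I_{n-5}),\qquad R(n):=6\binom{n-3}{3}+12(n-5).
\]

\begin{theorem}[Chen and Deng~\cite{CD}]\label{thm:main}
If \(n\) is sufficiently large, then \(\ex(n,C_6,C_8)=R(n)\), and every \(n\)-vertex \(C_8\)-free graph with \(R(n)\) copies of \(C_6\) is isomorphic to \(H_n\).
\end{theorem}

Since then, Liu and Wu~\cite{LW} have found the asymptotics of \(\ex(n,C_{2\ell},C_{2k})\) for all \(k>\ell\ge2\). Building on their estimates, Han and Chen~\cite{HC} have found the exact value and the extremal graph for large \(n\), which gives a second proof of Theorem~\ref{thm:main}. Both proofs have two stages. The first separates codegrees into several ranges, using dyadic sums and the Erd\H{o}s--Gallai theorem, and arrives at three vertices with \(n-o(n)\) common neighbors. The second is a separate count of the cycles that meet the remaining vertices.

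The purpose of this paper is to replace both stages, in the case of \(C_6\) and \(C_8\), by one elementary inequality for the number of \(6\)-cycles through a vertex (Lemma~\ref{lem:local}). The inequality shows that a \(C_8\)-free graph with no spanning \(K_{3,n-3}\) has a vertex in at most \((2+o(1))n^2\) such cycles. Since \(R(n)-R(n-1)=(3+o(1))n^2\), this is enough for an induction, and no stability theorem is needed.

Several ingredients come from earlier work. The rerouting in Lemma~\ref{lem:rigid} is a variant of an observation on pairs of large codegree in~\cite[Section~4.2]{GGMV}. Fixing every second vertex of a cycle and counting orderings of the other vertices is a step in~\cite{LW}; compare also the bipartite count in~\cite{GGMV}. The equality case of that step yields the common neighborhood in~\cite{HC}. In~\cite{LW,HC} this is done in an auxiliary graph, after the codegree estimates, whereas we do it directly in the given graph and at a single vertex. Lemma~\ref{lem:terminal} is the routine check also made in~\cite{CD,HC}, and the deletion argument is a form of Simonovits's progressive induction~\cite{Sim}.

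Section~2 proves the inequality at a single vertex. Section~3 treats graphs with a spanning \(K_{3,n-3}\), finds a vertex to delete in all other graphs, and deduces Theorem~\ref{thm:main}.

\section{The local count}

In this section \(G\) denotes a \(C_8\)-free graph with \(n\) vertices and \(e(G)\) edges. The neighborhood and degree of a vertex \(v\) are \(N(v)\) and \(d(v)\). For a set \(S\) of vertices, \(N(S):=\bigcap_{s\in S}N(s)\) is its \emph{common} neighborhood. We abbreviate \(N(\{u,w\})\) to \(N(u,w)\) and denote its size by \(d(u,w)\). A \emph{triple} is a set of three vertices, a \emph{hexagon} is a copy of \(C_6\), and a cycle is written by listing its vertices in cyclic order. All implicit constants are absolute.

We need the following case of the even-cycle theorem.

\begin{theorem}[Bondy and Simonovits~\cite{BS}]\label{thm:BS}
A \(C_8\)-free graph on \(n\ge1\) vertices has \(O(n^{5/4})\) edges, and therefore has a vertex of degree \(O(n^{1/4})\).
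\end{theorem}

Fix a vertex \(v\). Every hexagon through \(v\) can be written as \((v,x,a,b,c,y)\), uniquely up to the reversal that exchanges \(x\) with \(y\) and \(a\) with \(c\). Call it \emph{rich} if
\[
  d(x,b)\ge7\qquad\text{and}\qquad d(b,y)\ge7.
\]
The first lemma shows that the vertex set of a rich hexagon is determined by \(v\), \(a\) and \(c\).

\begin{lemma}\label{lem:rigid}
If \((v,x,a,b,c,y)\) is a rich hexagon, then each of the sets \(N(v,a)\), \(N(v,c)\) and \(N(a,c)\setminus\{v\}\) is contained in \(\{x,b,y\}\).
\end{lemma}

\begin{proof}
Suppose that one of these sets contains a vertex \(u\notin\{x,b,y\}\). By richness we can pick
\[
  a'\in N(x,b)\setminus\{v,a,c,y,u\}
  \qquad\text{and then}\qquad
  c'\in N(b,y)\setminus\{v,a,c,x,u,a'\}.
\]
Now \(G\) contains the \(8\)-cycle
\[
  \begin{array}{ll}
    (v,u,a,x,a',b,c',y) & \text{if } u\in N(v,a),\\[2pt]
    (v,u,c,y,c',b,a',x) & \text{if } u\in N(v,c),\\[2pt]
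    (v,x,a,u,c,b,c',y)  & \text{if } u\in N(a,c)\setminus\{v\},
  \end{array}
\]
a contradiction.
\end{proof}

Let \(h(v)\) be the number of hexagons through \(v\). Let \(t(v)\) be the maximum of \(|N(T)|\) over all triples \(T\subseteq N(v)\), with \(t(v)=0\) if \(d(v)\le2\).

\begin{lemma}\label{lem:local}
Every vertex \(v\) satisfies
\[
  h(v)\le n^2+2n\,t(v)+12\,d(v)^2e(G).
\]
\end{lemma}

\begin{proof}
A hexagon through \(v\) that is not rich can be written as \((v,x,a,b,c,y)\) with \(d(x,b)\le6\). There are at most \(d(v)^2\) choices for \((x,y)\), at most \(2e(G)\) for the ordered edge \((b,c)\), and then at most \(6\) for \(a\). This accounts for the last term.

Divide the rich hexagons into classes according to the unordered pair \(\{a,c\}\). Fix a member \((v,x,a,b,c,y)\) of some class, and put \(T=\{x,b,y\}\). By Lemma~\ref{lem:rigid}, every member of this class has the form \((v,x',a,b',c,y')\), where \((x',b',y')\) is an ordering of \(T\). Hence the class has at most six members. If some vertex of \(T\) is nonadjacent to one of \(v,a,c\), then it must be placed between the other two, and the class has at most two members.

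So if the class has more than two members, then \(T\) lies in each of \(N(v)\), \(N(a)\) and \(N(c)\), and Lemma~\ref{lem:rigid} gives \(N(v,a)=T\). In other words, \(N(v,a)\) is a triple in \(N(v)\), and \(c\) is a common neighbor of this triple. For a given \(a\), this leaves at most \(t(v)\) choices for \(c\). Either vertex of the pair can play the role of \(a\), so at most \(n\,t(v)/2\) classes have more than two members. The number of rich hexagons is therefore at most
\[
  2\binom n2+4\cdot\frac{n\,t(v)}2\le n^2+2n\,t(v).\qedhere
\]
\end{proof}

\section{Vertex deletion and exactness}

We begin with the graphs at which the deletion will stop.

\begin{lemma}\label{lem:terminal}
Let \(n\ge8\). The graph \(H_n\) is \(C_8\)-free and has \(R(n)\) hexagons. If \(G\not\cong H_n\) is an \(n\)-vertex \(C_8\)-free graph containing \(K_{3,n-3}\), then \(\N(C_6,G)<R(n)\).
\end{lemma}

\begin{proof}
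Let \(A=\{a_1,a_2,a_3\}\) be the vertex set of the \(K_3\) in the definition of \(H_n\), let \(M\) be the set of the other vertices, and let \(pq\) be the only edge inside \(M\). Removing \(A\) from a cycle of \(H_n\) leaves at most three paths with at most one edge in total. Thus the cycle has at most four vertices in \(M\), and its length is at most seven.

A hexagon avoiding the edge \(pq\) must alternate between \(A\) and a triple in \(M\). Since \(K_{3,3}\) has six hexagons, there are \(6\binom{n-3}3\) of these. A hexagon using \(pq\) has the form \((p,q,w_1,w_2,w_3,w_4)\) with \(w_1,w_4\in A\). Exactly one of \(w_2,w_3\) is in \(M\), because \(|A|=3\) and \(M\) spans no other edge. Choosing this vertex, its position and the order of \(A\) gives \((n-5)\cdot2\cdot3!\) hexagons. The total is \(R(n)\). Moreover, every edge of \(H_n\) lies in one of the hexagons using \(pq\), so every proper subgraph of \(H_n\) has fewer than \(R(n)\) hexagons.

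It remains to show that \(G\) is isomorphic to a subgraph of \(H_n\). Denote the sides of its \(K_{3,n-3}\) again by \(A\) and \(M\). If \(G[M]\) had two edges, we could label five vertices \(u_1,\dots,u_5\) of \(M\) so that these edges are \(u_1u_2,u_2u_3\) or \(u_1u_2,u_3u_4\). Then
\[
  (u_1,u_2,u_3,a_1,u_4,a_2,u_5,a_3)
  \qquad\text{or}\qquad
  (u_1,u_2,a_1,u_3,u_4,a_2,u_5,a_3)
\]
would be an \(8\)-cycle. Hence \(G[M]\) has at most one edge, as required.
\end{proof}

In every other graph, Lemma~\ref{lem:local} supplies a vertex in few hexagons.

\begin{lemma}\label{lem:delete}
Let \(n\ge8\), and let \(G\) be an \(n\)-vertex \(C_8\)-free graph not containing \(K_{3,n-3}\). Then some vertex \(v\) satisfies
\[
  h(v)\le2n^2+O(n^{7/4}).
\]
\end{lemma}

\begin{proof}
Since \(K_{4,4}\) contains \(C_8\), we have
\begin{equation}\label{eq:four}
  |N(S)|\le3\qquad\text{whenever }|S|\ge4.
\end{equation}
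Choose a triple \(A\) for which \(M:=N(A)\) is as large as possible. By hypothesis, \(Q:=V(G)\setminus(A\cup M)\) is nonempty. Theorem~\ref{thm:BS}, applied to \(G[Q]\), gives a vertex \(v\in Q\) with \(O(n^{1/4})\) neighbors in \(Q\). By \eqref{eq:four} with \(S=A\cup\{v\}\), it has at most three neighbors in \(M\). Hence \(d(v)=O(n^{1/4})\).

Let \(T\subseteq N(v)\) be a triple. As \(v\notin M\), we have \(T\ne A\), so \eqref{eq:four} with \(S=A\cup T\) gives \(|N(T)\cap M|\le3\). By the choice of \(A\),
\[
  2|N(T)|\le|N(T)|+|M|\le n+3.
\]
Thus \(2t(v)\le n+3\). Lemma~\ref{lem:local} and Theorem~\ref{thm:BS} now give
\[
  h(v)\le n^2+n(n+3)+O(n^{1/2}\cdot n^{5/4})=2n^2+O(n^{7/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:terminal} gives \(\ex(n,C_6,C_8)\ge R(n)\). For the upper bound, note that
\[
  R(i)-R(i-1)=3(i-4)(i-5)+12.
\]
By Lemma~\ref{lem:delete}, there is therefore an integer \(n_0\ge8\) such that, for all \(i>n_0\), every \(i\)-vertex \(C_8\)-free graph not containing \(K_{3,i-3}\) has a vertex in at most \(R(i)-R(i-1)-1\) hexagons.

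Let \(G\) be a \(C_8\)-free graph on \(n>n_0+n_0^6\) vertices, and set \(G_n=G\). As long as \(i>n_0\) and \(G_i\) does not contain \(K_{3,i-3}\), delete such a vertex from \(G_i\) to obtain \(G_{i-1}\). Let \(G_m\) be the last graph. Adding up the hexagons lost in the \(n-m\) deletions, we get
\[
  \N(C_6,G)-R(n)\le\N(C_6,G_m)-R(m)-(n-m).
\]
If \(m=n_0\), the right-hand side is at most \(n_0^6-(n-n_0)<0\). Otherwise \(G_m\) contains \(K_{3,m-3}\), and Lemma~\ref{lem:terminal} shows that the right-hand side is at most \(0\), with equality only if \(m=n\) and \(G\cong H_n\). Hence \(\N(C_6,G)\le R(n)\), and \(H_n\) is the only extremal graph.
\end{proof}

\section*{Declaration on the use of AI}

The proof and the text of this paper were produced by an AI system.

\begin{thebibliography}{10}

\bibitem{AS}
N.~Alon and C.~Shikhelman,
Many \(T\) copies in \(H\)-free graphs,
\emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

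\bibitem{BS}
J.~A. Bondy and M.~Simonovits,
Cycles of even length in graphs,
\emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{CD}
Z.~Chen and J.~Deng,
The exact generalized Tur\'an number for \(C_6\) in \(C_8\)-free graphs,
arXiv:2607.03856, 2026.

\bibitem{GGMV}
D.~Gerbner, E.~Gy\H{o}ri, A.~Methuku and M.~Vizer,
Generalized Tur\'an problems for even cycles,
\emph{J. Combin. Theory Ser. B} 145 (2020), 169--213. Section numbers refer to arXiv:1712.07079.

\bibitem{GP}
D.~Gerbner and C.~Palmer,
Survey of generalized Tur\'an problems -- counting subgraphs,
arXiv:2506.03418, 2025.

\bibitem{GS}
L.~Gishboliner and A.~Shapira,
A generalized Tur\'an problem and its applications,
\emph{Int. Math. Res. Not.} (2020), 3417--3452.

\bibitem{GHL}
E.~Gy\H{o}ri, Z.~He, Z.~Lv, N.~Salia, C.~Tompkins, K.~Varga and X.~Zhu,
Exact results for generalized extremal problems forbidding an even cycle,
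\emph{J. Graph Theory} 109 (2025), 218--225.

\bibitem{HC}
Z.~Han and Y.~Chen,
Counting shorter even cycles in graphs forbidding an even cycle,
arXiv:2611.24238, 2026.

\bibitem{LW}
Z.~Liu and C.~Wu,
Generalized Tur\'an problems for shorter even cycles,
arXiv:2609.37376, 2026.

\bibitem{Sim}
M.~Simonovits,
A method for solving extremal problems in graph theory, stability problems,
in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, New York, 1968, 279--319.

\end{thebibliography}

\end{document}
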